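\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\curl}{curl}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Aspherical lens design by optical path length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{AMS Subject Classification 78A05, 78A46, 35F50. Key words: freeform lenses, Snell's law, optical path length.}

\begin{abstract}
We give a short proof of the theorem of Guti\'errez and Sabra on lenses that have one prescribed face and refract a field of rays into a fixed direction. One identity gives necessity, sufficiency, and the formula for the second face. We also derive from it their two theorems on imaging by a lens.
\end{abstract}

\maketitle

\section{Introduction}

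Rays leave a plane domain with variable unit direction $e(x)$ and enter a lens whose lower face is given. We ask for an upper face that sends all of them into one direction $w$. Guti\'errez and Sabra \cite[Theorem 3.1]{GS} proved that such a face exists exactly when total reflection is avoided and the horizontal part of $e$ has curl zero, and they found it explicitly. The aim of this note is a simpler proof of that theorem.

We place a point at an arbitrary distance $d(x)$ along each refracted ray and differentiate the optical path length once. The result shows that Snell's law at the upper face is \emph{equivalent} to an algebraic equation of first degree in $d(x)$. The same equation simplifies the imaging problem of \cite{GS}, in which both faces are unknown.

The idea is classical, and its relation to earlier work is as follows. The formula for the variation of the optical path is due to Hamilton, who used it to prove the Malus--Dupin theorem; see Marle's account \cite[Section 3]{Ma}. The construction of refracting surfaces by equating optical paths goes back to Descartes and Huygens, and to Levi-Civita \cite{LC} for two general normal congruences. It is a standard design rule; see \cite{GCG} for freeform lenses. The closest computation to ours is that of Amro, Fneish, Kansoh, Sabra and Tabbara \cite[Proposition 3.1]{AFKST}. They use the chain of equalities \eqref{eq:chain} below to show that the curl condition is necessary when the upper face is a flat metasurface. We claim no novelty for that computation. Our point is that, when it is done for arbitrary $d$, it is the whole proof, in both directions and on the whole domain.

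This removes the main steps of the earlier arguments. In \cite{GS}, Snell's law is expanded into a system of differential equations for $d$. The system is then put in exact form by means of auxiliary functions, and integrated one variable at a time. Here there is no such system to transform or integrate. Hamilton's construction, as presented in \cite{Ma}, chooses a wave front near a regular point of a ray, inverts the family of rays to define a function on an open set of space, and takes a level set. It is therefore local and has to stay away from caustics. We use no wave front and invert no map, so the rays are allowed to cross.

Section \ref{sec:snell} contains the two facts about refraction that we need, with proofs. The main theorem is proved in Section \ref{sec:far}; the remarks and examples there explain the statement and are not used in the proof. Section \ref{sec:imaging} treats the imaging problem. Numbered references to \cite{GS} are to its arXiv version.

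\section{The vector law of refraction}\label{sec:snell}

Let a surface separate media I and II, let $\nu$ be its unit normal pointing into II, and let $\kappa$ be the refractive index of II divided by that of I. Snell's law says that the unit direction $v$ is refracted into the unit direction $m$ when
\begin{equation}\label{eq:snell}
v-\kappa\,m\in\R\,\nu,\qquad v\cdot\nu\geq0,\qquad m\cdot\nu\geq0 .
\end{equation}
We solve these conditions first for $m$, and then for $\nu$.

\begin{enumerate}
\item[(R1)] \emph{If $\kappa>1$ and $v\cdot\nu\geq0$, then \eqref{eq:snell} holds if and only if}
\[
\kappa\,m=v+\Big(\sqrt{\kappa^2-1+(v\cdot\nu)^2}-v\cdot\nu\Big)\,\nu .
\]
Indeed, $\kappa m$ has the same tangential part as $v$, and its normal part is fixed by $|m|=1$ and $m\cdot\nu\geq0$.

\item[(R2)] \emph{If $\kappa<1$, then \eqref{eq:snell} holds if and only if}
\[
\nu=\frac{v-\kappa\,m}{|v-\kappa\,m|}\qquad\text{and}\qquad v\cdot m\geq\kappa .
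\]
Indeed, $v\cdot(v-\kappa m)\geq1-\kappa>0$, so the first two conditions in \eqref{eq:snell} amount to the formula for $\nu$. The third then reads $v\cdot m-\kappa\geq0$.
\end{enumerate}

\section{Refraction of a field into a fixed direction}\label{sec:far}

We first describe the problem, in the setting of \cite[Section 3]{GS}. Let $n_1,n_2,n_3$ be the refractive indices below, inside and above the lens, with
\[
\kappa_1=n_2/n_1>1,\qquad \kappa_2=n_3/n_2<1 .
\]
Let $\Omega\subset\R^2$ be a simply connected domain and $w$ a unit vector. Let $e=(e_1,e_2,e_3)=(e',e_3)$ be a $C^1$ unit field on $\Omega$ with $e_3>0$. The lower face $\sigma_1$ is the graph of a $C^2$ function $u$. The ray from $(x,0)$ meets it at
\[
P(x)=(\varphi(x),u(\varphi(x)))=(x,0)+\rho(x)\,e(x),
\]
where $\varphi\in C^1$, and the unit normal $\nu_1(x)$ at that point satisfies $e\cdot\nu_1\geq0$. Thus $P$, $\nu_1$ and $\rho=(P-(x,0))\cdot e$ are $C^1$.

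The refracted direction $m_1(x)$ is given by (R1) with $v=e$, $\nu=\nu_1$ and $\kappa=\kappa_1$. It is $C^1$ because $\kappa_1>1$. Since $e-\kappa_1m_1$ is normal to $\sigma_1$,
\begin{equation}\label{eq:first}
\kappa_1\,m_1\cdot P_{x_i}=e\cdot P_{x_i},\qquad i=1,2 .
\end{equation}

The unknown face $\sigma_2$ is a parametrized surface
\[
f(x)=P(x)+d(x)\,m_1(x),\qquad d\in C^1(\Omega).
\]
We call it a \emph{solution} if for each $x$ there is a unit vector $\nu_2(x)$, orthogonal to $f_{x_1}(x)$ and $f_{x_2}(x)$, such that \eqref{eq:snell} holds with $(v,m,\nu,\kappa)=(m_1,w,\nu_2,\kappa_2)$. The pair $(\sigma_1,\sigma_2)$ is a lens when the thickness $d$ is positive. As in \cite{GS}, the surface $\sigma_2$ is said to be $C^2$ when both $f$ and $\nu_2$ are $C^1$; see Remark \ref{rmk:regular}.

\begin{theorem}[Guti\'errez--Sabra]\label{thm:main}
A $C^2$ solution $\sigma_2$ exists if and only if
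\begin{equation}\label{eq:conditions}
m_1\cdot w\geq\kappa_2\qquad\text{and}\qquad\curl e'=0\qquad\text{in }\Omega .
\end{equation}
In that case, let $\nabla h=e'$ and $g=h+\rho-\kappa_1\kappa_2\,w\cdot P$. The solutions are exactly the surfaces $f=P+d\,m_1$ with
\begin{equation}\label{eq:d}
d=\frac{C-g}{\kappa_1\,(1-\kappa_2\,w\cdot m_1)},\qquad C\in\R .
\end{equation}
They are all $C^2$, and $d>0$ precisely when $C$ is chosen so that $C>g$ in $\Omega$.
\end{theorem}

\begin{proof}
Let $d\in C^1(\Omega)$ be arbitrary. We differentiate $f=P+d\,m_1$ and $P=(x,0)+\rho\,e$. Using \eqref{eq:first}, and the fact that a unit field is orthogonal to its derivatives, we get
\begin{equation}\label{eq:chain}
\kappa_1\,m_1\cdot f_{x_i}
=\kappa_1\,m_1\cdot P_{x_i}+\kappa_1d_{x_i}
=e\cdot P_{x_i}+\kappa_1d_{x_i}
=e_i+\rho_{x_i}+\kappa_1d_{x_i}.
\end{equation}
Set $L=\rho+\kappa_1d-\kappa_1\kappa_2\,w\cdot f$. Since $w$ is constant, \eqref{eq:chain} becomes
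\begin{equation}\label{eq:key}
\kappa_1\,(m_1-\kappa_2w)\cdot f_{x_i}=e_i+L_{x_i},\qquad i=1,2 .
\end{equation}
By (R2), $f$ is a solution if and only if $m_1\cdot w\geq\kappa_2$ and the left side of \eqref{eq:key} vanishes, that is,
\begin{equation}\label{eq:equiv}
m_1\cdot w\geq\kappa_2\qquad\text{and}\qquad e'=-\nabla L .
\end{equation}
A $C^1$ gradient field has curl zero, so \eqref{eq:conditions} is necessary.

Now assume \eqref{eq:conditions}. Then $e'=\nabla h$ for some $h$, because $\Omega$ is simply connected, and \eqref{eq:equiv} holds if and only if
\[
h+L=g+\kappa_1\,(1-\kappa_2\,w\cdot m_1)\,d
\]
is a constant $C$. The coefficient of $d$ is positive, so this is \eqref{eq:d}, and $d$ has the sign of $C-g$. Finally, the function \eqref{eq:d} and the normal $\nu_2=(m_1-\kappa_2w)/|m_1-\kappa_2w|$ are $C^1$, since $g$ and $m_1$ are.
\end{proof}

\begin{remark}
Since $\rho=e\cdot P-e\cdot(x,0)$, the numerator in \eqref{eq:d} equals
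\[
C-h+e\cdot(x,0)-(e-\kappa_1\kappa_2w)\cdot P,
\]
so \eqref{eq:d} is the formula of \cite{GS}. The quantity $n_1L$ is the signed optical length of the ray from $(x,0)$ to the plane through the origin orthogonal to $w$.

If $\Omega$ is a bounded Lipschitz domain and $P$ is bounded, then $g$ is bounded, because $|\nabla h|\leq1$. Every large $C$ then gives $d>0$. For general data, the same is true on each relatively compact subdomain.
\end{remark}

\begin{remark}\label{rmk:regular}
The regularity conventions agree with the usual ones for embedded surfaces. Near a point where $Df$ has rank two, $f$ parametrizes a $C^1$ graph over the tangent plane. Its normal $\nu_2$ is $C^1$, so it is the graph of a $C^2$ function.

In the other direction, suppose that an embedded $C^1$ surface refracts $m_1$ into $w$ at the points $P+d\,m_1$, with $d$ only continuous. The rays cross this surface transversally, since $m_1\cdot\nu_2>0$ by (R2). Hence $d\in C^1$ by the implicit function theorem.
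\end{remark}

As in \cite{GS}, the domain is simply connected, positivity of $d$ is a condition on $C$, and $\sigma_2$ is a parametrized surface. The next three examples show that none of these provisions can be dropped. From now on we write $k=(0,0,1)$ and $\mu=\kappa_1\kappa_2=n_3/n_1$.

\subsection{Example 1}
On the annulus $1<|x|<2$ take $e'=\varepsilon\,(-x_2,x_1)/|x|^2$, $u\equiv1$ and $w=k$. For small $\varepsilon>0$, \eqref{eq:conditions} holds. But $e'$ is not a gradient, so by \eqref{eq:equiv} there is no solution.

\subsection{Example 2}
Take $\Omega=\R^2$, $e=k$, $u\equiv1$, and $\kappa_2\leq w\cdot k<1$. Then \eqref{eq:conditions} holds, but $g$ is a nonconstant affine function, so no $C$ makes $d$ positive everywhere.

\subsection{Example 3}
Take $\mu<1$, $\Omega=(-4,4)^2$, $e=w=k$, and $u=2+\cos Nx_1$ with $N\geq1$. By (R1), $m_1\cdot k>1/\kappa_1>\kappa_2$, so \eqref{eq:conditions} holds. With $h=0$ we have $g=(1-\mu)u$, and $d>0$ requires $C>3(1-\mu)$. At critical points of $u$, (R1) gives $m_1=k$ and
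\[
\partial_{x_1}f_1=1-(1-\kappa_1^{-1})\,d\,u_{x_1x_1}.
\]
This is positive at $x_1=0$. At $x_1=\pi/N$ we have $u_{x_1x_1}=N^2$ and $d>2(1-\mu)/(\kappa_1-\mu)$, so it is negative for large $N$, independently of $C$.

Since $f_2=x_2$, the vector $f_{x_1}$ is a multiple of $k$ at some intermediate point. It is also orthogonal to $m_1-\kappa_2k$, so it vanishes there. Thus no solution with $d>0$ is an immersion. For conditions under which the lens is physically realizable, see \cite{GS2}.

\section{Application to the imaging problem}\label{sec:imaging}

Let $e=w=k$ and $\mu\leq1$. Given a $C^1$ map $T:\Omega\to\R^2$, we seek $u\in C^2$ such that the ray from $(x,0)$ leaves the lens along the vertical line through $(Tx,0)$. Put $S(x)=Tx-x$.

Here $\rho=u$, we may take $h=0$, and (R1) reads
\[
\kappa_1m_1=k+\frac{\kappa_1^2-1}{1+W}\,(-Du,1),\qquad W=\sqrt{\kappa_1^2+(\kappa_1^2-1)|Du|^2}.
\]
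Hence $m_1\cdot k>1/\kappa_1\geq\kappa_2$, and Theorem \ref{thm:main} applies. To match \cite[Section 4]{GS}, we now call its constant $-C$. The problem is then to have
\begin{equation}\label{eq:imaging}
b:=-C-(1-\mu)u>0,\qquad \frac{b\,m_1'}{\kappa_1-\mu\,m_1\cdot k}=S,
\end{equation}
where $m_1'$ is the horizontal part of $m_1$. With the value of $m_1$ inserted, the equation in \eqref{eq:imaging} is the system \cite[(4.3)]{GS}. For plane vectors we write $p\times q=p_1q_2-p_2q_1$, and we set
\[
\gamma=\frac{\kappa_1^2-\mu}{\sqrt{\kappa_1^2-1}} .
\]

\begin{theorem}[{\cite[Theorems 5.1 and 6.1]{GS}}]\label{thm:imaging}
\leavevmode
\begin{enumerate}
\item[(a)] Let $n_1=n_3$ and $R=C^2-(\kappa_1^2-1)|S|^2$. Then \eqref{eq:imaging} has a solution $u\in C^2(\Omega)$ if and only if
\[
-C>\sqrt{\kappa_1^2-1}\,|S|\qquad\text{and}\qquad R\,\curl S=\frac{\kappa_1^2-1}{2}\,S\times D|S|^2\qquad\text{in }\Omega .
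\]
The solutions are the primitives of the field $-\kappa_1S/\sqrt R$.
\item[(b)] Let $n_1>n_3$. Suppose that $\curl S=0$ and $S\times D|S|^2=0$ near $x_0$, and that
\[
0<(1-\mu)\,\delta_0<-C-\gamma\,|S(x_0)| .
\]
Then, on a small disc about $x_0$, \eqref{eq:imaging} has a unique $C^2$ solution with $u(x_0)=\delta_0$. It satisfies $0<u<-C/(1-\mu)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the vertical thickness $t$ as an unknown, as is done for $n_1=n_3$ in \cite[Section 2.2]{BWG}. Thus $f-P=(S,t)$ and $d=\sqrt{|S|^2+t^2}$.

The law \eqref{eq:snell} is unchanged when $(v,m,\kappa)$ is replaced by $(m,v,1/\kappa)$. So, by (R2), $m_1=(S,t)/d$ holds exactly when $(-Du,1)$ is a positive multiple of $(\kappa_1S,\kappa_1t-d)$. Therefore \eqref{eq:imaging} is equivalent to the existence of $t$ with
\begin{equation}\label{eq:t}
\kappa_1t>d,\qquad \kappa_1d-\mu t=b,\qquad Du=-\frac{\kappa_1S}{\kappa_1t-d}.
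\end{equation}

The inequality means $t>|S|/\sqrt{\kappa_1^2-1}$. On this half line, $\kappa_1d-\mu t$ has derivative $\kappa_1t/d-\mu>0$ and increases from $\gamma|S|$ to infinity. So the first two conditions in \eqref{eq:t} can be met if and only if $b>\gamma|S|$. They then determine $t$, which is a smooth function of $(b,|S|^2)$ by the implicit function theorem. Hence \eqref{eq:imaging} is equivalent to
\begin{equation}\label{eq:normal}
b>\gamma|S|,\qquad Du=F(x,u),\qquad\text{where } F(x,z)=G\big(z,|S(x)|^2\big)\,S(x),
\end{equation}
and $G(z,q)=-\kappa_1/(\kappa_1t-d)$ is smooth. Both $F$ and $F_z$ are parallel to $S$, so
\begin{equation}\label{eq:frob}
\curl_xF+F\times F_z=G\,\curl S-G_q\,S\times D|S|^2 .
\end{equation}

(a) Now $\mu=1$, $b=-C$ and $\gamma=\sqrt{\kappa_1^2-1}$. The identity
\[
(\kappa_1d-t)^2-(\kappa_1t-d)^2=(\kappa_1^2-1)|S|^2
\]
gives $G=-\kappa_1/\sqrt R$. This does not depend on $z$, so $Du=F$ is solvable if and only if $\curl F=0$. Since $G_q/G=(\kappa_1^2-1)/(2R)$, the claim follows from \eqref{eq:frob}.

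(b) We use the theorem of Frobenius \cite[Chapter VI]{Ha}: if $F$ is $C^1$ and $\curl_xF+F\times F_z=0$ near $(x_0,\delta_0)$, then the problem $Du=F(x,u)$, $u(x_0)=\delta_0$ has a unique solution on a small disc about $x_0$, and this solution is $C^2$. By the choice of $\delta_0$, the inequality in \eqref{eq:normal} holds near $(x_0,\delta_0)$. By the hypotheses on $S$, \eqref{eq:frob} vanishes there. This gives $u$, and its bounds follow by continuity after shrinking the disc.
\end{proof}

\section{Conclusion}

When total reflection is excluded, identity \eqref{eq:key} shows that the upper face refracts all rays into $w$ exactly when $e'=-\nabla L$. This forces the curl condition and, since $L$ is affine in the thickness, it produces every solution. For vertical rays, the same relation reduces the imaging problem to the system \eqref{eq:normal}, whose integrability is decided by \eqref{eq:frob}.

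\end{document}
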